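# Order 1 iterative functional equations without Galois theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a rational function that fixes $0$, whose derivative at $0$ is zero or a root of unity, and none of whose iterates is the identity. Di Vizio, Fernandes and Mishna proved that a differentially algebraic Laurent series with $f(R(t))=a(t)f(t)+b(t)$, where $a\neq0$ and $b$ are rational, satisfies an equation $f'=\alpha f+\beta$ with rational coefficients. We give a short elementary proof. It needs no Galois theory of functional equations and no earlier theorem on differential transcendence. A small addition shows that $f$ is in fact algebraic.

## 1. Introduction

Generating functions of self-similar discrete structures often satisfy an equation that relates $f(t)$ to $f(R(t))$. To classify them, one wants to know whether they also satisfy a differential equation. A series $f$ is *differentially algebraic* if $f,f',f'',\dots$ are algebraically dependent over $K=\mathbb C(t)$, and *differentially transcendental* otherwise. We state the results and two applications first, and discuss the method in §1.2.

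### 1.1 The statements and their use in combinatorics

We consider the following assumption:

$$R\in K,\quad R(0)=0,\quad R'(0)\text{ is }0\text{ or a root of unity},\quad\text{no iterate of }R\text{ is the identity.}\tag{$\mathcal R$}$$

Our purpose is to reprove the main theorem of [DFM].

**Theorem A.** *Assume $(\mathcal R)$. Let $f\in\mathbb C((t))$ satisfy $f(R)=af+b$, with $a,b\in K$ and $a\ne0$. If $f$ is differentially algebraic, then $f'=\alpha f+\beta$ for some $\alpha,\beta\in K$.*

**Remark 1.1.** The condition $a\neq0$ is not written in [DFM], but it is necessary. If $a=0$, then $f$ is algebraic, because a polynomial relation $G(R,b)=0$ gives $G(t,f)=0$. The conclusion can nevertheless fail. Take $R=t+t^3$ and $b=t$, so that $f^3+f=t$. Then $f'=\alpha f+\beta$ would give
$$1=(\alpha f+\beta)(1+3f^2)=3\beta f^2-2\alpha f+3\alpha t+\beta.$$
This is impossible, since $1,f,f^2$ are linearly independent over $K$.

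In [DFM, §1.2] it is asked whether $f$ must be algebraic. One further argument, which Theorem A does not need, shows that it must.

**Theorem B.** *Under the assumptions of Theorem A, if $f$ is differentially algebraic, then $f=r+h$, where $r\in K$, $h(R)=ah$, and $h^N\in K$ for some $N\geq1$.*

The two companion theorems of [DFM] follow, because only constants are invariant under composition with $R$ (Lemma 2.1). If $a=1$, then $h$ is constant and $f\in K$. If $b=0$, then $h=0$ or $f/h$ is constant, so $f^N\in K$.

The next two examples are taken from [DFM].

**Complete trees.** The generating function of complete $\{2,3\}$-trees satisfies $T(t^2+t^3)=T(t)-t$. A rational solution of degree $k$ would have $3k\le k+1$, and no constant is a solution. So $T$ is differentially transcendental.

**Pattern avoiding permutations.** The consecutive pattern 1423 leads to a power series $S$ with $S(0)=1$ and
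$$S\Big(\frac t{1+t^2}\Big)=\frac{1+t}{t}\,(S(t)-1).$$
Suppose that $S$ is differentially algebraic. Comparing orders at $0$ in $h(R)=ah$ gives $h=0$, so $S$ is rational, say of degree $k$. The two sides have degrees $2k$ and at most $k$. Hence $S=1$, which is not a solution. So $S$ is differentially transcendental.

### 1.2 Earlier results and a summary of the proof

The proof in [DFM] draws on three bodies of work.

1. For Mahler equations ($R=t^d$) and for the shift, the result goes back to Nishioka [Ni] and Randé [Ra].
2. Becker and Bergweiler [BB], extending Ritt [Ri], determined when the Böttcher and Abel functions of $R$ are differentially algebraic. Related results are in [BR], [AB], [Ca] and [DF].
3. The remaining maps are treated by parameterized difference Galois theory [Ha, HS]. This requires adjoining an iterative logarithm of $R$ and passing to a differentially closed field of constants.

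We use none of these results. Beyond standard algebra, the proof of Theorem A relies on the Riemann–Hurwitz formula and on one textbook fact.

**Fatou's theorem** (see [Mi, Theorem 10.15], applied to an iterate). *If a rational map of degree at least $2$ has a fixed point whose multiplier is a root of unity, then it has a critical point with infinite forward orbit.*

**Plan of the proof.** We linearize the minimal differential equation of $f$ at $f$. Either Theorem A follows at once, or we obtain a differentially algebraic solution of
$$R'\,v(R)+R''/R'=v,$$
an equation free of $a$ and $b$ (§3.1). We then evaluate a differential polynomial attached to this equation on functions with a simple pole. This constrains the ramification of $R$ and leaves only the Mahler and shift cases (§3.2). These are settled by looking at poles (§4.1).

**Origin of the ideas.** Comparing a minimal equation with its transform is Hölder's method [Hö], and ordering monomials by weight is standard in this subject (see [AB]). Proposition 3.4 is close to the theorems of [BB] and [Ca]. Its proof is the classical orbifold computation of Thurston, Douady and Hubbard (see [Mi, §19]). The pole arguments of §4.1 are of the kind familiar from [Ra] and [HS]. Lemma 2.4 and the splitting of residues in §4.3 adapt arguments from [DFM]. What we believe to be new is the shortcut provided by Propositions 3.2 and 3.3, and Theorem B for general $a$ and $b$.

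## 2. Technical background

In this section $R\in K$ is any nonconstant function, and $\rho=R''/R'$.

### 2.1 Differential polynomials and composition with $R$

An *$R$-field* is a differential field extension $E$ of $K$ with an endomorphism $\Phi$ that extends $g\mapsto g\circ R$ and satisfies the chain rule $\Phi(g)'=R'\Phi(g')$. If $R(0)=0$, then $\mathbb C((t))$ is an $R$-field.

**Lemma 2.1.** *Assume $(\mathcal R)$ and let $g\in\mathbb C((t))$. If $\Phi(g)=g$, then $g\in\mathbb C$. When $R'(0)\in\{0,1\}$, the same holds if $\Phi(g)=\lambda g$ with $\lambda\in\mathbb C$.*

*Proof.* Suppose that $g$ is invariant and nonconstant. After subtracting its constant term, $g=ct^k+\cdots$ with $ck\neq0$. If $R'(0)=0$, then $\Phi(g)$ does not have order $k$ at $0$. Otherwise $R$ has an iterate $T=t+\gamma t^{j+1}+\cdots$ with $\gamma\ne0$ and $j\ge1$, and $g(T)-g=ck\gamma t^{k+j}+\cdots\neq0$. Both cases are contradictory. For the last assertion, the leading terms show that $\lambda=1$ or $g=0$. ∎

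Let $E\{y\}=E[y_0,y_1,\dots]$ be the ring of differential polynomials, with $y_k'=y_{k+1}$. We write $P(f)$ for $P(f,f',\dots)$. Given $a,b\in E$ with $a\neq0$, we extend $\Phi$ to a ring endomorphism of $E\{y\}$ by
$$\Phi(y_0)=ay_0+b,\qquad \Phi(y_{k+1})=\Phi(y_k)'/R'.$$
We call this the *action attached to $(a,b)$*. It satisfies the chain rule. By induction, for $k\ge1$,
$$\Phi(y_k)=\frac{a}{(R')^{k}}\Big(y_k+\Big(k\frac{a'}a-\binom k2\rho\Big)y_{k-1}+\cdots\Big),\tag{2.1}$$
where the dots are a linear combination of $y_{k-2},\dots,y_0$ and $1$.

Thus $\Phi$ acts on the coefficients and then makes an invertible triangular change of variables. It is therefore injective and preserves total degree. If $b=0$, it also preserves homogeneous components. We call $P\neq0$ *semi-invariant* if $\Phi(P)\in E\cdot P$.

### 2.2 The minimal equation and its linearization

Let $f$ be a differentially algebraic element of an $R$-field, with $\Phi(f)=af+b$, where $a,b\in K$ and $a\neq0$. The *order* of $f$ is the least $n$ such that $f,\dots,f^{(n)}$ are algebraically dependent over $K$. It equals the transcendence degree over $K$ of
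$$K\langle f\rangle=K(f,f',\dots),$$
which is again an $R$-field.

The polynomials in $K[y_0,\dots,y_n]$ that vanish at $f$ form a prime ideal of height one. This ideal is principal, and we call a generator $P$ the *minimal equation* of $f$.

**Lemma 2.2.** *The minimal equation $P$ is semi-invariant, and $\frac{\partial P}{\partial y_n}(f)\ne0$.*

*Proof.* We have $\Phi(P)(f)=\Phi(P(f))=0$. So $P$ divides $\Phi(P)$, and the two have the same degree. The polynomial $\partial P/\partial y_n$ is nonzero and has smaller degree, so $P$ does not divide it. ∎

Suppose that $n\geq1$, and put $E=K\langle f\rangle$. Define
$$\widetilde P=P(f+y_0,\dots,f^{(n)}+y_n)\Big/\frac{\partial P}{\partial y_n}(f)\ \in E\{y\}.$$
Write its homogeneous part of degree one as $L=y_n-nu\,y_{n-1}+\cdots$, with $u\in E$.

**Lemma 2.3.** *For the action attached to $(a,0)$, we have $\Phi(\widetilde P)=a(R')^{-n}\widetilde P$ and $\Phi(L)=a(R')^{-n}L$. Moreover,*
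$$R'\Phi(u)=u+\frac{a'}a-\frac{n-1}2\rho.\tag{2.2}$$

*Proof.* For this action, $\Phi(f+y_0)=a(f+y_0)+b$. Hence $\widetilde P$ is semi-invariant by Lemma 2.2. So is its linear part $L$, with the same factor. By (2.1), the coefficient of $y_n$ in $\Phi(L)$ gives that factor, and the coefficient of $y_{n-1}$ gives (2.2). ∎

### 2.3 Algebraic solutions

**Lemma 2.4.** *Theorems A and B hold when $f$ is algebraic.*

*Proof.* Let $P=y_0^N-Nr\,y_0^{N-1}+\cdots$ be the minimal polynomial of $f$. By Lemma 2.2, $\Phi(P)=a^NP$. The coefficient of $y_0^{N-1}$ gives $\Phi(r)=ar+b$. So $h=f-r$ satisfies $\Phi(h)=ah$, and $\Phi(P(r))=a^NP(r)$.

If $h=0$, we are done. Otherwise $P(r)\neq0$, since $P$ is irreducible, and $h^N/P(r)$ is constant by Lemma 2.1. Hence $h^N\in K$. It follows that $\alpha=h'/h\in K$ and $f'=\alpha f+(r'-\alpha r)$. ∎

## 3. From the differential equation to the dynamics of $R$

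### 3.1 Proof of Theorem A for non-special maps

**Definition 3.1.** The map $R$ is *special* if some $R$-field contains a differentially algebraic solution of
$$R'\Phi(v)+\rho=v.\tag{3.1}$$

Taking logarithmic derivatives shows that, for $g\neq0$, $c\in\mathbb C^*$ and a nonzero integer $k$,
$$\Phi(g)=c\,(R')^kg\quad\Longrightarrow\quad v=-\frac{g'}{kg}\ \text{ solves (3.1)}.\tag{3.2}$$

**Proposition 3.2.** *Let $f$ be as in §2.2, of order $n\ge1$. If $R$ is not special, then $f'=\alpha f+\beta$ with $\alpha,\beta\in K$.*

*Proof.* We adjoin to $E$ a generic solution of $L$. The ideal $(L,L',L'',\dots)$ of $E\{y\}$ is stable under the derivation. By Lemma 2.3 and the chain rule, it is also stable under $\Phi$. The quotient ring is $E[y_0,\dots,y_{n-1}]$, on which $\Phi$ is injective.

Its fraction field is thus an $R$-field of transcendence degree $2n$ over $K$, so all its elements are differentially algebraic. The class $z$ of $y_0$ satisfies
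$$z\neq0,\qquad\Phi(z)=az,\qquad R'\Phi(z'/z)=z'/z+a'/a.$$

If $n\geq2$, then $v=\frac2{n-1}(u-z'/z)$ solves (3.1), by (2.2). Hence $n=1$.

Now write $\widetilde P=\sum c_{ij}\,y_0^iL^j$ with $c_{ij}\in E$. By Lemma 2.3, the element $g=c_{ij}z^{i+j-1}$ satisfies $\Phi(g)=(R')^{j-1}g$. So (3.2) forces $c_{ij}=0$ for $j\neq1$. Since $L=y_1-uy_0$, undoing the translation by $f$ gives
$$P=A(y_0)\,(y_1-\alpha y_0-\beta),\qquad A\in E[y_0],\quad \alpha=u,\quad\beta=f'-uf.$$
As $P$ has coefficients in $K$, so do $A$ and $A\cdot(\alpha y_0+\beta)$. Therefore $\alpha,\beta\in K$. ∎

### 3.2 The special maps

We write $e_T(x)$ for the local degree of a rational map $T$ at $x\in\mathbb P^1$. The identity counts as an iterate of $R$ in this subsection.

**Proposition 3.3.** *Let $R$ be special and satisfy $(\mathcal R)$. There is a finite set $\Sigma\subset\mathbb P^1$ such that, for $x\notin\Sigma$ and $T$ an iterate of $R$, the number $e_T(x)$ depends only on the point $T(x)$.*

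*Proof.* We use the action on $K\{y\}$ attached to (3.1), so that $\Phi(y_0)=(y_0-\rho)/R'$. Give $y_k$ weight $k+1$ and elements of $K$ weight $0$. The weight of a polynomial is the largest weight of its monomials. By (2.1), $\Phi$ multiplies a monomial of weight $w$ by $(R')^{-w}$, up to terms of lower weight.

By Lemma 2.2 there are semi-invariants of positive weight. Choose one, $Q$, of least positive weight $w$. Scale it so that some coefficient of its weight $w$ part $Q_w$ equals $1$. Then
$$\Phi(Q)=(R')^{-w}Q.$$
The coefficients of $Q_w$ are fixed by $\Phi$, so they are constants.

**Step 1.** *The monomial $y_{w-1}$ occurs in $Q_w$.*

Let $y_k$ be the highest variable in $Q$, and put $g=\partial Q/\partial y_k$. On $K[y_0,\dots,y_k]$, formula (2.1) gives
$$\frac{\partial}{\partial y_k}\circ\Phi=(R')^{-k-1}\,\Phi\circ\frac{\partial}{\partial y_k}.$$
Hence $\Phi(g)=(R')^{k+1-w}g$. Since $g$ has weight less than $w$, it lies in $K^*$. If $k+1<w$, then (3.2) gives a solution $v\in K$ of (3.1). But then $y_0-v$ is a semi-invariant of weight $1<w$. So $k+1=w$, which proves the claim.

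It follows that the polynomial
$$\chi(c)=Q_w\big(c,\,-c,\,2c,\,\dots,\,(-1)^{w-1}(w-1)!\,c\big)\in\mathbb C[c]$$
satisfies $\chi(0)=0$ and $\chi'(0)\neq0$. Let $\Sigma$ consist of $\infty$ and the poles of the coefficients of $Q$. For $x\notin\Sigma$ and $h\in K$,
$$h=\frac c{t-x}+O(1)\quad\Longrightarrow\quad Q(h)=\frac{\chi(c)+O(t-x)}{(t-x)^w}.\tag{3.3}$$

**Step 2.** *For an iterate $T$ of $R$ and $h\in K$, put $T^\sharp h=T'\cdot(h\circ T)+T''/T'$. Then*
$$Q(T^\sharp h)=(T')^w\cdot\big(Q(h)\circ T\big).\tag{3.4}$$

The value of $\Phi(y_0)$ at $R^\sharp h$ is $h\circ R$. By induction, the value of $\Phi(y_k)$ there is $h^{(k)}\circ R$. So the value of $\Phi(Q)$ is $Q(h)\circ R$, which proves (3.4) for $T=R$. The general case follows from $(T\circ R)^\sharp h=R^\sharp(T^\sharp h)$.

**Step 3.** *Conclusion.*

Fix $p\in\mathbb P^1$ and a homography $\zeta$ vanishing at $p$. For $\theta\in\mathbb C$, define the rational functions
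$$h_\theta=(\theta-1)\frac{\zeta'}\zeta+\frac{\zeta''}{\zeta'},\qquad G_\theta=\Big(\frac\zeta{\zeta'}\Big)^wQ(h_\theta).$$
Suppose that $T(x)=p$ with $x\notin\Sigma$. Then $\xi=\zeta\circ T$ vanishes at $x$ to order $e=e_T(x)$, and
$$T^\sharp h_\theta=(\theta-1)\frac{\xi'}\xi+\frac{\xi''}{\xi'}=\frac{e\theta-1}{t-x}+O(1).$$
By (3.4), $G_\theta\circ T=(\xi/\xi')^w\,Q(T^\sharp h_\theta)$. Evaluating at $x$ with (3.3) gives
$$G_\theta(p)=e^{-w}\chi(e\theta-1)\qquad\text{for all }\theta\in\mathbb C.$$

Let $\mu$ be the largest modulus of a root of $\chi(\theta-1)$. We have $\mu\ge1$, since $\chi(0)=0$. The largest modulus of a root of $\theta\mapsto G_\theta(p)$ is then $\mu/e$. This function does not depend on $T$ or $x$, so neither does $e$. ∎

**Proposition 3.4.** *Let $R$ be special, satisfy $(\mathcal R)$, and have degree $d\geq2$. Then $R(\pi(t))=\pi(t^d)$ for some nonconstant $\pi\in K$ with $\pi(0)=0$.*

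*Proof.* For $p\in\mathbb P^1$, let $\nu(p)$ be the common value of $e_T(x)$ over all iterates $T$ and points $x\notin\Sigma$ with $T(x)=p$. Put $\nu(p)=\infty$ if there is no such pair. Then $\nu=1$ outside $\Sigma$.

The finite set $X=\{\nu=\infty\}$ satisfies $R^{-1}(X)\subset X$. Since $R$ is surjective, counting shows that $R^{-1}(X)=X$ and that each point of $X$ has a single preimage. Local degrees multiply under composition, so
$$\nu(R(x))=e_R(x)\,\nu(x)\qquad\text{for all }x\in\mathbb P^1.\tag{3.5}$$

In particular, the forward orbit of every critical value stays in $\Sigma$. Fatou's theorem and $(\mathcal R)$ then give $R'(0)=0$. By (3.5), $\nu(0)=\infty$, and so $R^{-1}(0)=\{0\}$.

Let $s=\sum_x(1-1/\nu(x))$. By (3.5),
$$1-\frac1{\nu(x)}=e_R(x)\Big(1-\frac1{\nu(R(x))}\Big)-\big(e_R(x)-1\big).$$
Summing over $x$ and using the Riemann–Hurwitz formula gives $s=ds-(2d-2)$, so $s=2$. The point $0$ contributes $1$, and every nonzero term is at least $1/2$. Only two cases remain.

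1. *One other point has $\nu\ne1$, and $\nu=\infty$ there.* Move it to $\infty$ by a homography fixing $0$. Then $R$ becomes $ct^d$.

2. *Two other points have $\nu\neq1$, and $\nu=2$ at both.* Move them to $\pm2$, and move $0$ to $\infty$. Then $R$ becomes a polynomial $A$. By (3.5), $A^2-4$ has simple zeros at $\pm2$, and all its other zeros are double. So $A^2-4=(t^2-4)B^2$ for a polynomial $B$. With $J=t+1/t$, the two Laurent polynomials
$$\tfrac12\big(A(J)\pm(t-1/t)B(J)\big)$$
have product $1$, so they are monomials. Their sum is $A(J)$, whence $A(J(t))=J(ct^d)$ for some $c\neq0$.

In both cases, $R(\pi(t))=\pi(ct^d)$ for a nonconstant $\pi\in K$ with $\pi(0)=0$. It remains to replace $\pi(t)$ by $\pi(\lambda t)$, where $c\lambda^{d-1}=1$. ∎

## 4. Main results

### 4.1 The particular cases $R=t^d$ and $R=t+1$

We treat the following two settings together.

| | $R$ | $R$-field $F$ | $\delta$ | $U$ |
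|---|---|---|---|---|
| Mahler case ($d\ge2$) | $t^d$ | $\mathbb C((t))$ | $t\,\frac{d}{dt}$ | $\mathbb C^*$ |
| Shift case ($d=1$) | $t+1$ | $\mathbb C((1/t))$ | $\frac d{dt}$ | $\mathbb C$ |

In both cases, $\delta\Phi=d\,\Phi\delta$ and $R^{-1}(U)=U$, and $R'$ does not vanish on $U$. Also,
$$\text{a finite set }X\subset U\text{ with }R^{-1}(X)\subset X\text{ is empty.}\tag{4.1}$$
Both assertions of Lemma 2.1 hold in $F$, since $t\mapsto1/t$ conjugates $t+1$ to $t/(1+t)$.

**Proposition 4.1.** *Let $f\in F$ be differentially algebraic, with $\Phi(f)=af+b$, where $a,b\in K$ and $a\neq0$. Then $f$ is algebraic.*

*Proof.* **Step 1.** *If $a$ is constant, then $f\in K$.*

Write the minimal equation $P$ in the variables $Y_k=\delta^ky_0$, for $0\le k\le n$. They satisfy
$$\Phi(Y_k)=d^{-k}(aY_k+\delta^kb).$$
Scale $P$ so that a monomial of top degree has coefficient $1$. Then $\Phi(P)=\lambda P$ with $\lambda\in\mathbb C^*$.

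Differentiating this identity with respect to $Y_k$ shows that $c_k=\frac{\partial P}{\partial Y_k}(f)$ satisfies $\Phi(c_k)=(\lambda d^k/a)\,c_k$. By Lemma 2.1, $c_k\in\mathbb C$. The polynomial $\partial P/\partial Y_k-c_k$ vanishes at $f$ and has smaller degree than $P$, so it is zero. Therefore
$$\Lambda f=r\in K,\qquad\text{where }\Lambda=\sum_{k=0}^nc_k\delta^k\text{ and }c_n\neq0.$$
Whenever $c_k\neq0$, we have $d^k=a/\lambda=d^n$. Hence $\Lambda\Phi=d^n\Phi\Lambda$, and
$$d^n\Phi(r)=ar+\Lambda b.\tag{4.2}$$

The operator $\Lambda$ raises the order of each pole in $U$ by exactly $n$, and creates no new pole there. After subtracting a rational function from $f$, and changing $b$ and $r$ accordingly, we may thus assume that the poles of $r$ in $U$ have order at most $n$. By (4.2), the same holds for $\Lambda b$, so $b$ has no pole in $U$. Then (4.2) shows that the set $X$ of poles of $r$ in $U$ satisfies $R^{-1}(X)\subset X$. So $X$ is empty.

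In the Mahler case, $r$ is therefore a Laurent polynomial. So is $f$, because $\Lambda$ multiplies $t^j$ by a constant that vanishes for only finitely many $j$. In the shift case, $r$ is a polynomial. So is $f$, because $\Lambda$ preserves $\mathbb C[t]$ and maps $t^{-1}\mathbb C[[1/t]]$ injectively into itself.

**Step 2.** *Reduction to constant $a$.*

Suppose that $f$ has order $n\geq1$, and let $u\in K\langle f\rangle$ be as in Lemma 2.3. By (2.2), Step 1 applies to $tu$ in the Mahler case and to $u$ in the shift case. So $u\in K$.

Let $m(x)$ be the residue of $u$ at $x\in U$. Taking residues in (2.2) gives
$$m(R(x))=m(x)+\operatorname{ord}_xa.$$
By (4.1), applied to $\{x:m(x)\notin\mathbb Z\}$, all the $m(x)$ are integers. Put $g=\prod_{x\in U}(t-x)^{m(x)}$ and $h=f/g$. Then
$$\Phi(h)=\tilde ah+b/\Phi(g),\qquad\tilde a=ag/\Phi(g),$$
and $\tilde a$ has no zero or pole in $U$.

In the shift case, $\tilde a$ is constant, and Step 1 applies to $h$. In the Mahler case, $\tilde a=ct^j$, and Step 1 applies to $t^{-j}h(t^{d-1})$. Either way, $f$ is algebraic. ∎

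### 4.2 End of proof of Theorem A

By Lemma 2.4 and Proposition 3.2, it suffices to show that $f$ is algebraic when $R$ is special.

If $\deg R=d\geq2$, take $\pi$ from Proposition 3.4 and put $R_0=t^d$.

If $\deg R=1$, then $R'(0)=1$, since otherwise $R$ would be conjugate to a rotation of finite order. So $R=t/(1+ct)$ with $c\neq0$. We take $\pi=1/(ct)$ and $R_0=t+1$.

In both cases $R\circ\pi=\pi\circ R_0$. The series $g=f\circ\pi$ lies in the field $F$ of §4.1 and satisfies
$$g(R_0)=(a\circ\pi)\,g+b\circ\pi.$$
By the chain rule, $K\langle g\rangle$ is obtained from the copy $K\langle f\rangle\circ\pi$ of $K\langle f\rangle$ by adjoining $t$, which is algebraic over $\mathbb C(\pi)$. So $g$ is differentially algebraic, of the same order as $f$. By Proposition 4.1, this order is $0$. ∎

### 4.3 Proof of Theorem B

By Lemma 2.4, we need only show that $f$ is algebraic. Suppose it is not. By §4.2, $R$ is not special, and the minimal equation of $f$ is $y_1-\alpha y_0-\beta$. Its semi-invariance reads
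$$R'\Phi(\alpha)=\alpha+\frac{a'}a,\qquad R'\Phi(\beta)=a\beta+b'-\Big(\alpha+\frac{a'}a\Big)b.\tag{4.3}$$

In an $R$-field that is finite over $K$, let $\Phi^*(g\,dt)=R'\Phi(g)\,dt$ denote the pull-back of differential forms. By (3.2), **$\Phi^*$ has no eigenvector**. We use this three times.

**Step 1.** *We have $\alpha=z'/z$ for a Puiseux series $z$ with a power in $K$.*

Choose a $\mathbb Q$-linear projection $\mathbb C\to\mathbb Q$. Let $\omega$ be the form on $\mathbb P^1$ with at most simple poles whose residues are the projections of those of $\alpha\,dt$. The form $\Phi^*\omega-\omega-da/a$ has at most simple poles. Its residues vanish by (4.3), because local degrees and the residues of $da/a$ are integers. So this form is zero.

Hence $\alpha\,dt-\omega$ is fixed by $\Phi^*$, and is zero too. We take $z=\prod_{x\in\mathbb C}(t-x)^{\operatorname{res}_x\omega}$.

**Step 2.** *The field $K(z)$ is an $R$-field of genus $0$.*

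Let $N\ge1$ be minimal with $z^N\in K$, so that $[K(z):K]=N$. By (4.3), $\Phi(z^N)/(az)^N$ is a nonzero constant, say $\kappa^N$. Setting $\Phi(z)=\kappa az$ makes $K(z)$ an $R$-field.

The pull-back $\Phi^*$ preserves the finite-dimensional space of holomorphic forms on the compact Riemann surface of $K(z)$. Since it has no eigenvector, this space is zero.

**Step 3.** *The form $\beta\,dt/z$ is exact.*

As the genus is $0$, we can write $\beta\,dt/z=dg+\eta$, where $g\in K(z)$ and $\eta$ has at most simple poles. By (4.3),
$$(\kappa\Phi^*-1)\Big(\frac{\beta\,dt}z\Big)=d\Big(\frac b{az}\Big).$$
So $\kappa\Phi^*\eta-\eta$ is exact and has at most simple poles. It is therefore zero, and hence $\eta=0$.

Finally, $(f/z)'=\beta/z=g'$. Thus $f=z(g+c)$ with $c\in\mathbb C$, and $f$ is algebraic. This contradiction completes the proof. ∎
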